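\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LA}{L^p_{\mathcal{A}}(Q)}
\newcommand{\low}[1]{\|#1\|^2_{W^{-1,(2,p)}}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the G\aa rding inequality]
{$\mathcal{A}$-quasiconvexity, sliding cut-offs and a direct proof of the G\aa rding inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, direct proof is given of the G\aa rding inequality of Koumatos and Vikelis for strongly $\A$-quasiconvex functions. Quasiconvexity is tested with a single cut-off of the given field, and the resulting inequality is integrated over the translations of the cut-off. No potentials, Young measures, decomposition lemma or limiting arguments are involved. The proof also removes the coercivity hypothesis and yields any leading constant below the constant of quasiconvexity. As an application, the associated sufficiency theorem for local minimisers is deduced from the inequality itself.
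\end{abstract}

\maketitle

\section{Introduction}

Many fields in continuum physics obey a linear differential constraint $\A U=0$: deformation gradients are curl-free and magnetic inductions are divergence-free. The energy density $W$ of such a field need not be convex. The appropriate substitute is $\A$-quasiconvexity which, for operators of constant rank and under growth conditions, characterises the weak lower semicontinuity of $\int W(U)$, see Fonseca and M\"uller \cite{FM}. To compare a field $\bar U+\psi$ with a reference state $\bar U$, one uses the quantity
\[
W(\lambda+z|\lambda):=W(\lambda+z)-W(\lambda)-DW(\lambda)\cdot z,
\]
called the relative entropy in dynamics and the Weierstrass excess function in statics. Without convexity it has no sign, and one looks for a lower bound on its integral.

In dynamics, Dafermos \cite{Daf} obtained such a bound for entropies convex along the wave cone of $\A$ and for fields with small local oscillations. Koumatos and Spirito \cite{KS} removed the restriction on the oscillations for $\A={\rm curl}$ and strongly quasiconvex $W$. Koumatos and Vikelis \cite[Theorem 2]{KV} then treated all operators of constant rank. For $p\geq2$ and a coercive, strongly $\A$-quasiconvex $W$ of $p$-growth, they proved that
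\begin{equation}\label{eq:intro}
\int_Q\big(|\psi|^2+|\psi|^p\big)\leq C_0\int_Q W(\bar U+\psi|\bar U)+C_1\big(\|\psi\|^2_{W^{-1,2}}+\|\psi\|^p_{W^{-1,p}}\big),
\end{equation}
where $\bar U$ is continuous on the torus $Q$ and $\psi$ is $\A$-free with zero average. A version for thermoelasticity appears in \cite{GKV}.\footnote{It is reported in \cite{KV} that Campos Cordero and Kristensen obtained a similar inequality for $\A={\rm curl}$ by another method. We have not seen that argument and make no comparison with it.}

The proof in \cite{KV} descends from the work of Grabovsky and Mengesha \cite{GM}, Campos Cordero \cite{CC}, and Campos Cordero and Koumatos \cite{CCK} on strong local minimisers. It uses coercivity to reduce to $\psi$ small in $W^{-1,p}$ and then argues by contradiction. A sequence of counterexamples is written through the potentials of Rai\c{t}\u{a} \cite{Rai}, normalised, and decomposed into an oscillating and a concentrating part. The first is handled by Young measures and a quadratic G\aa rding inequality. The second is handled by an asymptotic localisation result, \cite[Proposition 2]{KV}, which builds on an observation of Zhang \cite{Zhang}.

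In this note we show that localisation alone proves \eqref{eq:intro}. As in the linear theory \cite{Gar}, we freeze $\bar U$ on a small ball and cut $\psi$ off outside it. The difficulty is that the error in the transition layer is of the same order as the left-hand side of \eqref{eq:intro}, and $\psi$ may concentrate there however thin the layer is. In \cite[Proposition 2]{KV}, which is the closest antecedent of our argument, the layers are placed according to the limit measure of a given sequence. Here we slide the ball over the torus and integrate. By Fubini's theorem, the error then carries the factor $|\text{layer}|/|\text{ball}|$, whatever $\psi$ is. Averaging over cut-offs is an old device, going back at least to De Giorgi \cite{DG}, and sliding localisations are familiar in mathematical physics \cite{CLY}. Our contribution is the observation that this device replaces all the machinery above.

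Section \ref{sec:prel} fixes the notation and recalls the two standard facts on which the proof relies: the smoothness of the pseudo-inverse under constant rank and Mikhlin's theorem. Inequality \eqref{eq:intro} is proved, without coercivity, in Section \ref{sec:garding}, with one calculus lemma deferred to the Appendix. The weak-strong uniqueness result \cite[Theorem 4]{KV} uses only the statement of \eqref{eq:intro}, whereas the sufficiency theorem \cite[Theorem 5]{KV} was obtained by rerunning its proof. We therefore show in Section \ref{sec:min} that the latter also follows from the statement.

\section{Preliminaries}\label{sec:prel}

\subsection{Operators of constant rank}

We write $Q=\R^d/\Z^d$ for the unit torus, so that all functions on $Q$ are periodic and $|x-y|$ is the distance on the torus. Let
\[
\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \mathbb{A}(\xi)=(2\pi i)^k\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad A_\alpha\in\R^{M\times N},\quad k\geq1,
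\]
and let $\A^*$ be the formal adjoint of $\A$. It is a standing assumption that the rank of $\mathbb{A}(\xi)$ is the same for all $\xi\neq0$. The Moore--Penrose inverse $\mathbb{A}^\dagger(\xi)$ is then smooth on $\R^d\setminus\{0\}$, see e.g.\ \cite{Rai}. It is homogeneous of degree $-k$ and satisfies $\mathbb{A}\mathbb{A}^\dagger\mathbb{A}=\mathbb{A}$. For a distribution $f$ on $Q$ with values in $\R^M$, set
\[
\A^\dagger f:=\sum_{\xi\in\Z^d\setminus\{0\}}\mathbb{A}^\dagger(\xi)\hat f(\xi)e^{2\pi i\xi\cdot x}.
\]
Then $\A^\dagger f$ is real and has zero average, and $\A\A^\dagger\A=\A$.

\subsection{Sobolev estimates}

For $1<q<\infty$ and $q'=q/(q-1)$, let $W^{-m,q}(Q)$ be the dual of $W^{m,q'}(Q)$. Mikhlin's theorem on the torus states that a Fourier multiplier which is smooth and $0$-homogeneous on $\R^d\setminus\{0\}$, and is set to zero at the origin, is bounded on $L^q(Q)$ for every $1<q<\infty$, see e.g.\ \cite[Proposition 2.13]{FM}. It applies to $\partial^\alpha(\A^\dagger)^*$ for $|\alpha|=k$. By Poincar\'e's inequality, $(\A^\dagger)^*$ is thus bounded from $L^{q'}$ to $W^{k,q'}$, and by duality
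\begin{equation}\label{eq:mikhlin}
\|\A^\dagger f\|_{L^q}\leq C(\A,q)\|f\|_{W^{-k,q}}.
\end{equation}

\subsection{Strong $\A$-quasiconvexity}

Fix $2\leq p<\infty$ and write
\begin{gather*}
\LA:=\Big\{\psi\in L^p(Q;\R^N):\A\psi=0\text{ in distributions},\ \int_Q\psi=0\Big\},\\
\Phi(z):=|z|^2+|z|^p,\qquad \low{\psi}:=\|\psi\|^2_{W^{-1,2}}+\|\psi\|^p_{W^{-1,p}}.
\end{gather*}
In the notation of \cite{KV}, $\Phi=|V|^2$.

\begin{definition}
A continuous function $W:\R^N\to\R$ of $p$-growth is strongly $\A$-quasiconvex at $\lambda\in\R^N$, with constant $c_0>0$, if
\[
\int_Q\big[W(\lambda+\psi)-W(\lambda)\big]\geq c_0\int_Q\Phi(\psi)\quad\text{for all }\psi\in\LA.
\]
\end{definition}

\section{The G\aa rding Inequality for $\A$-quasiconvex Functions}\label{sec:garding}

\subsection{Cut-off Lemma}

Multiplication by a cut-off destroys the constraint, but a correction of lower order restores it. The correction below is the one given by the projection of Fonseca and M\"uller \cite[Lemma 2.14]{FM}.

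\begin{lemma}\label{lem:cutoff}
Let $\rho\in C^\infty(Q)$ and $\psi\in\LA$. There exists $w\in L^p(Q;\R^N)$ such that
\[
\rho\psi+w\in\LA\qquad\text{and}\qquad\int_Q\Phi(w)\leq C\low{\psi},
\]
where $C$ depends only on $\A$, $p$ and $\|\rho\|_{C^{k+1}}$.
\end{lemma}

\begin{proof}
Set $w:=-\int_Q\rho\psi-\A^\dagger\A(\rho\psi)$. Then $\rho\psi+w$ has zero average, and it is $\A$-free because $\A\A^\dagger\A=\A$. Let $q\in\{2,p\}$. Since $\A\psi=0$, for every $\phi\in C^\infty(Q;\R^M)$ we have
\[
|\langle\A(\rho\psi),\phi\rangle|=\Big|\int_Q\psi\cdot\big[\rho\A^*\phi-\A^*(\rho\phi)\big]\Big|\leq C\|\psi\|_{W^{-1,q}}\|\phi\|_{W^{k,q'}},
\]
as the derivatives of $\phi$ of order $k$ cancel in the bracket. Hence $\|\A(\rho\psi)\|_{W^{-k,q}}\leq C\|\psi\|_{W^{-1,q}}$. Testing $\psi$ against $\rho$ also gives $|\int_Q\rho\psi|\leq C\|\psi\|_{W^{-1,q}}$. By \eqref{eq:mikhlin}, $\|w\|_{L^q}\leq C\|\psi\|_{W^{-1,q}}$ for both values of $q$, which is the claim.
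\end{proof}

\subsection{The G\aa rding inequality}

Fix $K>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$, and let
\[
\mathcal{U}_K:=\big\{\bar U:Q\to\R^N\ :\ |\bar U(x)|\leq K,\ |\bar U(x)-\bar U(y)|\leq\omega(|x-y|)\ \ \forall\,x,y\in Q\big\}.
\]
The hypotheses on $W$ are labelled as in \cite{KV}:
\begin{enumerate}
\item[(H1)] $W\in C^2(\R^N)$;
\item[(H2)] $W$ is strongly $\A$-quasiconvex, with constant $c_0$, at every $\lambda\in\R^N$;
\item[(H3)] $|W(z)|\leq c(1+|z|^p)$ and $|DW(z)|\leq c(1+|z|^{p-1})$.
\end{enumerate}
The following is \cite[Theorem 2]{KV}, without its further hypothesis (H4) that $W(z)\geq c(|z|^p-1)$.

\begin{theorem}\label{thm:main}
Let $W$ satisfy (H1)--(H3). There are $C_0,C_1>0$ such that
\begin{equation}\label{eq:main}
\int_Q\Phi(\psi)\leq C_0\int_QW(\bar U+\psi|\bar U)+C_1\low{\psi}
\end{equation}
for every $\bar U\in\mathcal{U}_K$ and every $\psi\in\LA$.
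\end{theorem}

Theorem \ref{thm:main}, with $C_0=2/c_0$, is the case $c_1=c_0/2$ of the next statement, which requires quasiconvexity only at the values of $\bar U$.

\begin{theorem}\label{thm:precise}
Let $W$ satisfy (H1) and (H3), and let $0<c_1<c_0$. There is $C=C(\A,p,W,K,\omega,c_0,c_1)$ with the following property. If $\bar U\in\mathcal{U}_K$ and $W$ is strongly $\A$-quasiconvex with constant $c_0$ at $\bar U(y)$ for every $y\in Q$, then
\begin{equation}\label{eq:precise}
c_1\int_Q\Phi(\psi)\leq\int_QW(\bar U+\psi|\bar U)+C\low{\psi}\quad\text{for all }\psi\in\LA.
\end{equation}
\end{theorem}

We work with the function
\[
F(\lambda,z):=W(\lambda+z|\lambda)-c_0\Phi(z).
\]
Since the elements of $\LA$ have zero average, the quasiconvexity assumption of Theorem \ref{thm:precise} reads
\begin{equation}\label{eq:qc}
\int_QF(\bar U(y),v(x))\,dx\geq0\quad\text{for all }y\in Q\text{ and }v\in\LA.
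\end{equation}
We need one pointwise estimate on $F$. It is of a standard type, compare \cite{AF} and \cite[Lemma 5(a),(b)]{KV}, and is proved in the Appendix.

\begin{lemma}\label{lem:pointwise}
Let $W$ satisfy (H1) and (H3). The following hold for all $|\lambda|,|\mu|\leq K$ and $z,w\in\R^N$, with constants independent of these variables.
\begin{itemize}
\item[(a)] There is $L>0$ such that $|F(\lambda,z)|\leq L\Phi(z)$.
\item[(b)] For every $\eps>0$ there are $\delta,C_\eps>0$ such that $|\lambda-\mu|\leq\delta$ implies
\[
|F(\lambda,z+w)-F(\mu,z)|\leq\eps\Phi(z)+C_\eps\Phi(w).
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Fix $\eps\in(0,1)$ with $(L+2)\eps\leq c_0-c_1$, take $\delta$ and $C_\eps$ from Lemma \ref{lem:pointwise}, and choose $r\in(0,1/4)$ with $\omega(r)\leq\delta$. Consider the ball and the layer
\[
B:=B(0,r),\qquad S:=B\big(0,(1+\eps)^{1/d}r\big)\setminus B,\qquad\text{so that}\quad|S|=\eps|B|,
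\]
and fix $\rho\in C^\infty(Q)$ with $\one_B\leq\rho\leq\one_{B\cup S}$. None of these choices depends on $\bar U$ or $\psi$.

\step{Step 1. Freezing} Let $y\in Q$. Lemma \ref{lem:cutoff} provides $w_y$ such that
\[
v_y:=\rho(\cdot-y)\psi+w_y\in\LA,\qquad\int_Q\Phi(w_y)\leq C\low{\psi},
\]
with $C$ independent of $y$. At a point $x\in y+B$ we have $v_y=\psi+w_y$ and $|\bar U(y)-\bar U(x)|\leq\delta$, so Lemma \ref{lem:pointwise}(b) gives
\[
F(\bar U(y),v_y(x))\leq F(\bar U(x),\psi(x))+\eps\Phi(\psi(x))+C_\eps\Phi(w_y(x)).
\]
At a point $x\notin y+B$ we have $0\leq\rho(x-y)\leq\one_{y+S}(x)$, so Lemma \ref{lem:pointwise}(b) with $\lambda=\mu$, followed by (a), gives
\[
F(\bar U(y),v_y(x))\leq(L+1)\one_{y+S}(x)\Phi(\psi(x))+C_\eps\Phi(w_y(x)).
\]
We integrate in $x$ and use \eqref{eq:qc} with $v=v_y$ to obtain
\begin{equation}\label{eq:local}
0\leq\int_{y+B}\big[F(\bar U,\psi)+\eps\Phi(\psi)\big]+(L+1)\int_{y+S}\Phi(\psi)+CC_\eps\low{\psi}.
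\end{equation}

\step{Step 2. Sliding} By Fubini's theorem, $\int_Q\big(\int_{y+D}f\big)\,dy=|D|\int_Qf$ for $f\in L^1(Q)$ and measurable $D\subset Q$. Integrating \eqref{eq:local} over $y\in Q$ and dividing by $|B|$, we find that
\[
0\leq\int_QF(\bar U,\psi)+(L+2)\eps\int_Q\Phi(\psi)+\frac{CC_\eps}{|B|}\low{\psi}.
\]
By the definition of $F$ and the choice of $\eps$, this implies \eqref{eq:precise}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} remains true if the constant in (H2) is allowed to depend on $\lambda$. Indeed, by Lemma \ref{lem:pointwise}(b) with $w=0$, half of the constant at a point is admissible at all nearby points. Hence a single constant serves on the compact ball $\{|\lambda|\leq K\}$.
\end{remark}

\begin{remark}
As in \cite{KV}, the cube is identified with the torus. Continuity of $\bar U$ has to be understood accordingly, because \eqref{eq:main} may fail if $\bar U$ does not match on opposite faces. To see this, let $d=2$, $p=4$, and for $(s,G)\in\R\times\R^{2\times2}$ set
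\[
\A(s,G)=(\nabla s,{\rm curl}\,G),\qquad W(s,G)=s^4+\Phi(G)+s\det G.
\]
The admissible fields are $\psi=(0,\nabla\varphi)$ and the determinant is a null Lagrangian. Thus (H1)--(H3) hold, and so does (H4) after adding a constant to $W$. Choose $\varphi\in C_c^\infty(\R^2;\R^2)$ with
\[
J:=\int_{\{x_1<0\}}\det\nabla\varphi=\int_\R(\varphi_1\partial_2\varphi_2)(0,x_2)\,dx_2<0.
\]
Let $\bar U=(Kx_1,0)$ on $[0,1]^2$ and let $\psi_t$ be the periodisation of $(0,(\nabla\varphi)(x/t))$. As $t\to0$, we have $\low{\psi_t}=O(t^4)$, while $t^{-2}\int_QW(\bar U+\psi_t|\bar U)\to\int_{\R^2}\Phi(\nabla\varphi)+KJ$, which is negative for large $K$.
\end{remark}

\section{An application in statics: local minimisers}\label{sec:min}

We now recover \cite[Theorem 5]{KV}, the periodic $\A$-free counterpart of the sufficiency theorems in \cite{GM,CC}, again without coercivity. The variation is split by a Galerkin projection. That the lower order term of a G\aa rding inequality can be absorbed on Galerkin errors is a well-known principle in numerical analysis, see Schatz \cite{Sch}.

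\begin{theorem}\label{thm:min}
Let $W$ satisfy (H1) and (H3), and let $\bar U\in\LA\cap C(Q)$. Suppose that, for some $\gamma,c_0>0$,
\begin{itemize}
\item $\int_QDW(\bar U)\cdot\psi=0$ for all $\psi\in\LA$;
\item $\int_QD^2W(\bar U)\psi\cdot\psi\geq\gamma\int_Q|\psi|^2$ for all $\psi\in\LA$;
\item $W$ is strongly $\A$-quasiconvex with constant $c_0$ at $\bar U(y)$ for all $y\in Q$.
\end{itemize}
Then there are $\eps_0,\kappa>0$ such that every $\psi\in\LA$ with $\|\psi\|_{W^{-1,p}}\leq\eps_0$ satisfies
\[
\int_Q\big[W(\bar U+\psi)-W(\bar U)\big]\geq\kappa\int_Q\Phi(\psi).
\]
\end{theorem}

\begin{proof}
Write $E(z):=W(\bar U+z|\bar U)$, suppressing the dependence on $x$, and $a(u,v):=\int_QD^2W(\bar U)u\cdot v$. By the first assumption, the quantity to be bounded below is $\int_QE(\psi)$. Theorem \ref{thm:precise} applies, since $\bar U\in\mathcal{U}_K$ for some $K$ and $\omega$.

\step{Step 1. Splitting} Let $X_n$ be the space of trigonometric polynomials of degree at most $n$ in $\LA$. Truncation of Fourier series shows that $\bigcup_nX_n$ is dense in $L^2_{\A}(Q)$, so $a$ is an equivalent scalar product on $L^2_{\A}(Q)$. Let $Y_n$ consist of the elements of $\LA$ which are $a$-orthogonal to $X_n$.

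Let $q\in\{2,p\}$ and $h_n\in Y_n$ with $\|h_n\|_{L^q}\leq1$. Every weak limit point of $(h_n)$ lies in $L^2_{\A}(Q)$ and is $a$-orthogonal to every $X_j$, so it vanishes. As $L^q$ embeds compactly into $W^{-1,q}$, it follows that $h_n\to0$ in $W^{-1,q}$. Hence there are $\sigma_n\to0$ with $\|h\|_{W^{-1,q}}\leq\sigma_n\|h\|_{L^q}$ for $h\in Y_n$ and $q\in\{2,p\}$. By \eqref{eq:precise} with $c_1=3c_0/4$, we may therefore fix $n$ such that
\begin{equation}\label{eq:high}
\int_QE(h)\geq\frac{c_0}{2}\int_Q\Phi(h)\quad\text{for all }h\in Y_n.
\end{equation}
Write $\psi=g+h$ with $g\in X_n$ and $h\in Y_n$. Since $X_n$ is finite-dimensional, $\|g\|_{L^\infty}\leq C\|\psi\|_{L^2}$.

\step{Step 2. Variations small in $L^2$} Let $R(z):=E(z)-\frac12D^2W(\bar U)z\cdot z$. As $a(g,h)=0$,
\[
\int_QE(\psi)=\frac12a(g,g)+\int_QE(h)+\int_Q\big[R(g+h)-R(h)\big].
\]
For every $\eps>0$ we have $|D_zR(z)|\leq\eps|z|+C_\eps|z|^p$ uniformly in $x$, by (H1) for $z$ near zero and by (H3) elsewhere. Consequently,
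\[
|R(g+h)-R(h)|\leq\big(2\eps+C'_\eps|g|\big)\big(\Phi(g)+\Phi(h)\big).
\]
Set $m:=\min\{\gamma/4,c_0/2\}$ and $\eps:=m/8$. Choose $\tau>0$ so that $\|\psi\|_{L^2}\leq\tau$ implies $\|g\|_{L^\infty}\leq1$ and $C'_\eps\|g\|_{L^\infty}\leq m/4$. For such $\psi$ we have $\frac12a(g,g)\geq\frac\gamma4\int_Q\Phi(g)$, and with \eqref{eq:high} we obtain
\[
\int_QE(\psi)\geq\frac m2\int_Q\big[\Phi(g)+\Phi(h)\big]\geq2^{-p}m\int_Q\Phi(\psi).
\]

\step{Step 3. The remaining variations} If $\|\psi\|_{L^2}>\tau$, apply \eqref{eq:precise} with $c_1=c_0/2$. Since $\|\psi\|_{W^{-1,2}}\leq C\|\psi\|_{W^{-1,p}}$, for $\eps_0$ small enough the last term in \eqref{eq:precise} is at most $\frac{c_0}4\tau^2\leq\frac{c_0}4\int_Q\Phi(\psi)$. Thus $\int_QE(\psi)\geq\frac{c_0}4\int_Q\Phi(\psi)$, and the theorem holds with $\kappa=2^{-p}m$.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{lem:pointwise}}

\begin{proof}
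There is $L$ such that, for $|\lambda|\leq K$,
\[
|D_zF(\lambda,z)|=|DW(\lambda+z)-DW(\lambda)-c_0D\Phi(z)|\leq L\big(|z|+|z|^{p-1}\big).
\]
This follows from the local boundedness of $D^2W$ if $|z|\leq1$, and from (H3) if $|z|\geq1$. As $F(\lambda,0)=0$, we obtain (a). By the mean value theorem and Young's inequality, we also obtain
\begin{align*}
|F(\lambda,z+w)-F(\lambda,z)|&\leq C\big(|z|+|w|+|z|^{p-1}+|w|^{p-1}\big)|w|\\
&\leq\frac\eps2\Phi(z)+C_\eps\Phi(w).
\end{align*}
For (b), it remains to find $\delta$ such that $|F(\lambda,z)-F(\mu,z)|\leq\frac\eps2\Phi(z)$ whenever $|\lambda-\mu|\leq\delta$. If $|z|\leq1$, we use
\[
F(\lambda,z)-F(\mu,z)=\int_0^1(1-s)\big[D^2W(\lambda+sz)-D^2W(\mu+sz)\big]z\cdot z\,ds
\]
and the uniform continuity of $D^2W$ on $\overline{B(0,K+1)}$. If $|z|\geq1$, then by (H3)
\[
|D_\lambda F(\lambda,z)|=|DW(\lambda+z)-DW(\lambda)-D^2W(\lambda)z|\leq C\Phi(z)\quad\text{for }|\lambda|\leq K,
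\]
so that any $\delta\leq\eps/(2C)$ suffices.
\end{proof}

\end{document}
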